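\documentclass[a4paper,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\lex}{\preccurlyeq}
\newcommand{\alex}{\precsim}

\title[The asymptotic spectrum by an exchange argument]
{The asymptotic spectrum of graphs\\ by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Zuiddam's duality theorem for the
asymptotic preorder on graphs and the Shannon capacity. We choose a product
of graphs that maximises a weighted rank. Exchanging a few of its factors
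shows that its rescaled exponents converge, along a subsequence, to the
required element of the asymptotic spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs and their Shannon capacity}
All graphs are finite and simple, and isomorphic graphs are identified. Call
two vertices \emph{separated} if they are distinct and nonadjacent. We write
$G+H$ for the disjoint union and $GH$ for the strong product. The latter has
vertex set $V(G)\times V(H)$, and two of its vertices are separated precisely
when they are separated in at least one coordinate. Both operations are
associative and commutative, and the product distributes over the sum. An
integer $k\in\NN=\{0,1,\dots\}$ also stands for the edgeless graph on $k$
vertices, so that $kG$ consists of $k$ copies of $G$.

Let $|G|$ be the number of vertices of $G$, and let $\alpha(G)$ be the largest
number of pairwise separated vertices. The Shannon capacity \cite{Sha} is
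\[
\Theta(G)\coloneqq\lim_{n\to\infty}\alpha(G^n)^{1/n}.
\]

\subsection{Result: an elementary proof of duality}
Write $G\lex H$ if some map $V(G)\to V(H)$ sends separated pairs to separated
pairs. Such a map is a homomorphism between the complements. Write $G\alex H$
if there are $x_N\in\NN$ with $x_N^{1/N}\to1$ and $G^N\lex x_NH^N$ for all
$N$. We give a new proof of the following theorem.

\begin{theorem}[{Zuiddam \cite[Theorem 1.1]{Zui}}]\label{main}
Let $S$ be a family of graphs that contains $1$ and is closed under sums and
products. Let its asymptotic spectrum $\X(S)$ consist of the maps
$\phi\colon S\to\RR_{\ge0}$ that satisfy, for all $A,B\in S$,
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\phi(A)\le\phi(B)$ whenever $A\lex B$,
\item $\phi(A+B)=\phi(A)+\phi(B)$,
\item $\phi(AB)=\phi(A)\phi(B)$,
\item $\phi(1)=1$.
\end{enumerate}
Then, for all $G,H\in S$,
\begin{enumerate}[label=\upshape(\roman*)]
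\item $G\alex H$ if and only if $\phi(G)\le\phi(H)$ for every $\phi\in\X(S)$,
\item $\Theta(G)=\min_{\phi\in\X(S)}\phi(G)$.
\end{enumerate}
\end{theorem}

The difficulty is to produce suitable elements of $\X(S)$. We do so by
maximising, over products $\prod_A A^{m_A}$ of graphs, a rank of the product
times the weight $\prod_A N^{m_A}/m_A!$. Inserting a factor $A$ divides the
weight by about $m_A/N$, and deleting one multiplies it by $m_A/N$. No
exchange of factors improves a maximiser, and this forces the numbers $m_A/N$
to satisfy (1)--(4) in the limit.

\subsection{Known proofs}
Zuiddam deduced Theorem~\ref{main} from Strassen's spectral theorem
\cite{Str}, which rests on the Kadison--Dubois representation theorem (see
\cite{BS}). Direct proofs of Strassen's theorem for semirings are given in
Zuiddam's thesis \cite[Chapter~2]{Thesis}, in notes of Schrijver \cite{Sch},
and by Wigderson and Zuiddam \cite{WZ}. The standard route first establishes
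closure and cancellation properties of $\alex$. It then proves an extension
lemma for preorders, uses Zorn's lemma to reach a total preorder, and converts
that preorder into a homomorphism. Statement (ii) takes a further argument,
together with compactness of the spectrum. Fritz has two other proofs, both of
which pass to a semifield of fractions. One uses the Hahn--Banach and
Krein--Milman theorems \cite{Fri1}, and the other uses total extensions of the
preorder \cite{Fri2}. These two papers and that of Vrana \cite{Vra} also treat
more general semirings.

The proof below needs no lemma about $\alex$, and it never enlarges the
preorder or the semiring. Its only compactness argument is the choice of a
diagonal subsequence of bounded real sequences. A single construction gives
both (i) and (ii), including the attainment of the minimum.

Several ingredients are borrowed. The function $\rho$ in
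Section~\ref{sec:rank} is a relative form of the fractional rank used in
\cite{Thesis,WZ}. The binomial estimate in Step~4 is the one behind Shannon's
inequality $\Theta(G+H)\ge\Theta(G)+\Theta(H)$ \cite{Sha}. The iteration that
absorbs the factor $l$ in Section~\ref{sec:proof} is standard, and appears for
instance in \cite{Fri1}. Reading off slopes at a penalised maximum is a
familiar device in variational analysis \cite{BP}, and maximal terms of power
series are the basic tool of Wiman--Valiron theory \cite{Hay}. We do not know
of an earlier construction of spectral points from the exponents of a maximal
term.

\section{Relative rank}\label{sec:rank}

Maps that preserve separated pairs can be composed, placed side by side, and
applied coordinatewise. Hence $\lex$ is a preorder, and its inequalities may
be added and multiplied. Such a map is injective on a set of pairwise
separated vertices and keeps them separated, so $\alpha$ is monotone. Clearly
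$\alpha(kA)=k\alpha(A)$. Inclusions and identity maps show that
\[
A\lex A+B
\qquad\text{and}\qquad
1\lex\alpha(A)\lex A\lex|A|\quad\text{for }A\ne0.
\]
For nonzero graphs $A$ and $B$ define the \emph{relative rank}
\[
\rho(A,B)\coloneqq\inf\{k/l : k,l\text{ positive integers},\ lA\lex kB\}.
\]

\begin{lemma}\label{lem}
Let $A,A',B,C$ be nonzero graphs and let $j$ be a positive integer. Then
\begin{enumerate}[label=\upshape(\alph*)]
\item $\alpha(A)/\alpha(B)\le\rho(A,B)\le|A|$,
\item $\rho(A,B)\le\rho(A',B)$ if $A\lex A'$,
\item $\rho(A+A',B)\le\rho(A,B)+\rho(A',B)$,
\item $\rho(jA,B)=j\rho(A,B)$,
\item $\rho(AC,BC)\le\rho(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\alpha$ to $lA\lex kB$, and note that $A\lex|A|B$. Part (b) is
transitivity. For (c), the inequalities $lA\lex kB$ and $l'A'\lex k'B$ give
$ll'(A+A')\lex(kl'+k'l)B$. In (d), the bound ``$\le$'' follows from (c), and
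``$\ge$'' holds because $l(jA)\lex kB$ implies $\rho(A,B)\le k/(lj)$. For (e),
multiply $lA\lex kB$ by $C$.
\end{proof}

\section{Constructing elements of the asymptotic spectrum}

Let $S$ be as in Theorem~\ref{main}, and put $S_+=S\setminus\{0\}$. Note that
$S_+$ contains all positive integers.

\begin{proposition}\label{prop}
Let $G,H\in S_+$ and $\lambda=\limsup_n\rho(G^n,H^n)^{1/n}$. Then some
$\phi\in\X(S)$ satisfies $\phi(G)\ge\lambda\,\phi(H)$.
\end{proposition}

\begin{proof}
The letters (a)--(e) refer to Lemma~\ref{lem}. By (a), we have
$1/|H|\le\lambda\le|G|$.

\smallskip\noindent\emph{Step 1: maximise.}
Fix an integer $N\ge2$, and let $S_N$ be the finite set of graphs in $S_+$
with at most $N$ vertices. For $m\in\NN^{S_N}$ and $n\in\NN$ put
\[
P(m)=\prod_{A\in S_N}A^{m_A},\qquad
w(m)=\prod_{A\in S_N}\frac{N^{m_A}}{m_A!},\qquad
f_n(m)=\rho\bigl(P(m)G^n,H^n\bigr).
\]
By (a), the numbers $w(m)f_n(m)$ are positive, and their sum over $m$ is at
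most $|G|^n\prod_{A\in S_N}\exp(N|A|)$. So the maximum
\[
M_n=\max_m\,w(m)f_n(m)
\]
exists. Taking $m=0$ shows that $M_n\ge\rho(G^n,H^n)$, and thus
$\limsup_nM_n^{1/n}\ge\lambda$. Hence there is an $n\ge1$ with
\begin{equation}\label{growth}
M_n/M_{n-1}\ge(1-1/N)\,\lambda .
\end{equation}
From now on, $n$ is such an index and $m$ is a vector that attains $M_n$. Both
depend on~$N$.

\smallskip\noindent\emph{Step 2: pass to the limit.}
Let $A\in S_N$, and let $e_A$ be the corresponding unit vector. By (b) we have
$f_n(m+e_A)\ge f_n(m)$, so maximality gives
\[
1\ge w(m+e_A)/w(m)=N/(m_A+1).
\]
In particular $m_A\ge1$. By (b) and (d) we have $f_n(m)\le|A|\,f_n(m-e_A)$, so
maximality also gives
\[
|A|\ge w(m-e_A)/w(m)=m_A/N.
\]
Thus $N-1\le m_A\le N|A|$. Since $S_+$ is countable, we can let $N\to\infty$
along a diagonal subsequence such that
\[
\phi(A)\coloneqq\lim m_A/N\in[1,|A|]
\]
exists for every $A\in S_+$. All limits in $N$ below are along this
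subsequence.

Let $d$ be a fixed, finitely supported integer vector indexed by $S_+$. For
large $N$ we have $m+d\in\NN^{S_N}$, and by maximality
\begin{equation}\label{exchange}
\frac{f_n(m+d)}{f_n(m)}\le\frac{w(m)}{w(m+d)}
=\prod_A\frac{(m_A+d_A)!}{m_A!\,N^{d_A}}
\longrightarrow\prod_A\phi(A)^{d_A}.
\end{equation}

\smallskip\noindent\emph{Step 3: exchange factors.}
Let $A,B\in S_+$, not necessarily distinct. We use \eqref{exchange} in five
ways.
\begin{itemize}[leftmargin=1.5em,itemsep=3pt]
\item Suppose $A\lex B$, and take $d=e_B-e_A$. Then $P(m)\lex P(m+d)$, so the
left side of \eqref{exchange} is at least $1$ by (b). Hence
$\phi(A)\le\phi(B)$.

\item Take $d=\pm(e_{AB}-e_A-e_B)$. Then $P(m+d)=P(m)$, so the left side is
$1$. The two signs together give $\phi(AB)=\phi(A)\phi(B)$.

\item Take $d=\pm e_k$ for a positive integer $k$. The left side is
$k^{\pm1}$ by (d). Hence $\phi(k)=k$.

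\item Take $d=e_A-e_{A+B}$ and $d'=e_B-e_{A+B}$. Then $P(m)=P(m+d)+P(m+d')$,
so by (c) the two left sides have sum at least $1$. Hence
$\phi(A+B)\le\phi(A)+\phi(B)$.

\item Take $d=e_G-e_H$. Then $P(m)G=P(m+d)H$, so $f_n(m)\le f_{n-1}(m+d)$ by
(e). Therefore
\[
\frac{M_n}{M_{n-1}}\le\frac{w(m)f_n(m)}{w(m+d)f_{n-1}(m+d)}
\le\frac{w(m)}{w(m+d)}\longrightarrow\frac{\phi(G)}{\phi(H)},
\]
and \eqref{growth} gives $\phi(G)\ge\lambda\,\phi(H)$.
\end{itemize}

\smallskip\noindent\emph{Step 4: additivity.}
By the binomial theorem, $\binom ri A^iB^{r-i}\lex(A+B)^r$ for $0\le i\le r$.
Apply $\phi$, use the first three items of Step~3, and sum over $i$. This
gives
\[
\bigl(\phi(A)+\phi(B)\bigr)^r\le(r+1)\,\phi(A+B)^r .
\]
Taking $r$th roots and letting $r\to\infty$, we get
$\phi(A)+\phi(B)\le\phi(A+B)$. So $\phi$ satisfies conditions (1)--(4) of
Theorem~\ref{main} on $S_+$. If $0\in S$, then setting $\phi(0)=0$ preserves
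them, since $A\lex0$ only for $A=0$.
\end{proof}

\section{The asymptotic preorder and the Shannon capacity}\label{sec:proof}

\begin{proof}[\upshape\bfseries Proof of Theorem~\ref{main}]
Every $\phi\in\X(S)$ fixes the integers in $S$ and is at least $1$ on $S_+$.
Also, $\X(S)$ is nonempty by Proposition~\ref{prop} with $G=H=1$. This settles
(i) when $G=0$ (both sides hold) and when $H=0\ne G$ (both sides fail), and it
settles (ii) when $G=0$. So let $G,H\in S_+$.

\smallskip
(i) If $G\alex H$, then every $\phi\in\X(S)$ satisfies
$\phi(G)\le x_N^{1/N}\phi(H)$ for all $N\ge1$, and hence $\phi(G)\le\phi(H)$.

Conversely, suppose that $\phi(G)\le\phi(H)$ for all $\phi\in\X(S)$. Then
$\lambda\le1$ in Proposition~\ref{prop}. Given a real number $\mu>1$, we can
therefore choose $n\ge1$ with
$\rho(G^n,H^n)<c\coloneqq\lfloor\mu^n\rfloor$. So $lG^n\lex c\,lH^n$ for some
integer $l\ge1$. Using this inequality $j$ times gives
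$lG^{nj}\lex c^j\,lH^{nj}$. For any $N$, with $j=\lfloor N/n\rfloor$, we obtain
\[
G^N\lex|G|^n\,lG^{nj}\lex|G|^nc^j\,lH^{nj}\lex|G|^nc^j\,lH^N .
\]
Hence the least positive integer $x_N$ with $G^N\lex x_NH^N$ is at most
$l|G|^n\mu^N$. As $\mu>1$ was arbitrary, $x_N^{1/N}\to1$. Thus $G\alex H$.

\smallskip
(ii) Since $\alpha(G^n)\lex G^n$, every $\phi\in\X(S)$ satisfies
$\alpha(G^n)\le\phi(G)^n$, and hence $\Theta(G)\le\phi(G)$. On the other hand,
$\rho(1,G^n)\ge1/\alpha(G^n)$ by Lemma~\ref{lem}(a). So
Proposition~\ref{prop}, applied to the pair $(1,G)$, gives a $\phi\in\X(S)$
with $1\ge\phi(G)/\Theta(G)$. For this $\phi$ we have $\phi(G)=\Theta(G)$.
\end{proof}

\begin{remark}
Applying any $\phi\in\X(S)$ to $lG^n\lex kH^n$ shows that
$\phi(G)^n/\phi(H)^n\le\rho(G^n,H^n)$. Proposition~\ref{prop} is therefore
sharp: for all $G,H\in S_+$,
\[
\max_{\phi\in\X(S)}\frac{\phi(G)}{\phi(H)}
=\lim_{n\to\infty}\rho(G^n,H^n)^{1/n}.
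\]
\end{remark}

\end{document}
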